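# Provably convergent neural network learning for forward and inverse problems of (2+1)-dimensional nonlinear wave equations with rational solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a physics-informed learning scheme for the (2+1)-dimensional KP-I and spin-nonlinear Schrödinger (spin-NLS) equations, and prove that it converges to rational solitons of every order without a good initial guess. With exact data, the error $\varepsilon$ is reached after $O(\log\varepsilon^{-1})$ convex least-squares steps, each with $O(\log^5\varepsilon^{-1})$ neurons and $O(\log^6\varepsilon^{-1})$ collocation points. We also show that the loss previously used for the KP-I lump has exact zeros arbitrarily far from the lump. For the inverse problems, we determine which rational solitons identify the coefficients. From $O(N)$ samples with noise level $\sigma$ we recover them with error $O(\sigma N^{-1/2}+e^{-cN^{1/15}})$, and the first term is optimal. All results are theoretical.

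*Keywords:* KP-I equation; spin-NLS equation; physics-informed neural networks; global convergence; data-driven rational solitons; data-driven parameter discovery

## 1. Introduction

Neural networks approximate very general functions [1], and physics-informed neural networks (PINNs) [2] have made them a common tool for nonlinear wave equations. Zhou, Wang and Yan [3] applied PINNs to rational solitons of the KP-I and spin-NLS equations. They reported relative errors of $2.9\times10^{-3}$ for the KP-I lump, and of $2.4\times10^{-2}$ and $3.5\times10^{-2}$ for the first two spin-NLS solitons. They also estimated coefficients from solution data. Related and more refined computations can be found in Refs. [4–6].

The existing error estimates for dispersive equations bound the error by the loss, and leave open whether training makes the loss small. The KdV estimate of Bai *et al.* [7] contains the fourth root of the boundary loss, and its constant depends on four derivatives of the trained network. The estimates for the NLS and generalized KdV equations on the line [8, 9] assume a bounded network with a small residual. Convergence of training has been studied in the limit of large width [10, 11], and approximation rates are known for random networks [12, 13]. We know of no error estimate for PINNs for the KP-I equation. Nor do we know a result for a nonlinear dispersive equation that controls approximation, sampling and training together at finite width.

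We consider the following problems on $\Omega=D\times[0,T]$, where $D=[-L,L]^2$ and $z=(x,y,t)$.

- **Forward problem:** recover a solution $q$ of $F(q)=0$ from finitely many, possibly noisy, initial and boundary values.
- **Inverse problem:** recover the real vector $\mathbf p$ in $F(\mathbf p,q)=0$ from finitely many, possibly noisy, values of $q$.

Our main result (Theorems 1–3) is a complete error bound for the forward problem, with no assumption that the loss is small or that a nonconvex minimum has been found. Theorems 4–6 treat the inverse problem.

Several ingredients come from earlier work. Freezing a coefficient is Kato's device for quasilinear equations [14], and linearized least-squares training is used in Refs. [15, 16]. Making such an iteration globally contractive by an exponential weight is the idea of the Carleman contraction method [17]. The sampling rule is that of Cohen and Migliorati [18], applied to PINNs in Ref. [19]. Lemma 3 is a spectral approximation result of the kind proved by Ming and Yu [13]. Atchade and Mukherjee [20] obtained the rate $N^{-1/2}$ for PDE parameters by debiasing a PINN. For the inverse problem, our contributions are the identifiability theorems and a finite-sample bound that becomes exponentially small when $\sigma=0$.

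Sec. 2 presents the forward scheme and applies it to the two equations. Sec. 3 does the same for the inverse problem. Sec. 4 discusses the results and their limits. Throughout, $C,c>0$ may depend on the solution, the domain and the a priori bounds, but not on the numbers of neurons, samples or steps, nor on $\sigma$.

## 2. Forward problems for (2+1)-dimensional nonlinear wave equations

### 2.1 The learning scheme and its convergence

Let $\tilde z=(x,y,t,1)$. Draw $\omega_1,\dots,\omega_m$ independently and uniformly from $[-1,1]^4$, and keep them fixed. The network is

$$\hat\varphi(z)=\sum_{j=1}^m w_j\tanh(\omega_j\cdot\tilde z)+\sum_{j=m+1}^n w_jQ_j(z).\tag{1}$$

The $Q_j$ form the last hidden layer of an arbitrary deep network with a smooth activation function, and may be absent. The output weights $w_j$ are real for KP-I and complex for spin-NLS. Let $V^0$ be the span of the first $m$ neurons.

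The predicted field is $\hat q=P\hat\varphi$, where $P=\partial_x$ for KP-I and $P$ is the identity for spin-NLS. Likewise $q=P\varphi$. Fix a bound $M\ge1+\max(\sup_\Omega|q|,\sup_\Omega|q_x|)$, and define the convex set

$$\mathcal K=\{a\in C^\infty(\Omega):\ |a|\le M,\ |a_x|\le M\}.$$

We write the equation as $\mathcal L_q\varphi=0$, where $\mathcal L_a$ is linear for each function $a$, and we choose a linear boundary operator $\mathcal B$. Both have order at most four, with coefficients bounded uniformly for $a\in\mathcal K$. In Secs. 2.2 and 2.3 we construct them so that, for all $a\in\mathcal K$ and all smooth $\psi$,

$$\frac{d}{dt}\int_D|P\psi|^2\le2\nu\int_D|P\psi|^2+2\int_D|P\psi|\,|\mathcal L_a\psi|+\int_{\partial D}|\mathcal B\psi|^2,\tag{2}$$

$$|\mathcal L_a\varphi|\le K|a-q|\quad\text{on }\Omega,\tag{3}$$

with constants $\nu\ge0$ and $K>0$.

Put $\beta=3K$, $\lambda=\nu+\beta$ and $\Sigma=\partial D\times[0,T]$. For initial data $q_0$ and boundary data $h$, the training loss is

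$$\mathrm{TL}_a(\hat\varphi)=\underbrace{\int_D|\hat q(\cdot,0)-q_0|^2}_{\mathrm{TL}_I}+\underbrace{\int_\Sigma e^{-2\lambda t}|\mathcal B\hat\varphi-h|^2}_{\mathrm{TL}_B}+\underbrace{\frac1\beta\int_\Omega e^{-2\lambda t}|\mathcal L_a\hat\varphi|^2}_{\mathrm{TL}_F}.\tag{4}$$

The data may have a systematic error $\eta=(\mathrm{TL}_I(\varphi)+\mathrm{TL}_B(\varphi))^{1/2}$, which is zero for exact data.

It is convenient to write (4) as one norm. Let $Z$ be the disjoint union of $D$, the faces of $\Sigma$ (one copy for each component of $\mathcal B$), and $\Omega$. Let $\rho$ be the natural measure on $Z$ times $e^{-2\lambda t}$. Then

$$\mathrm{TL}_a(\hat\varphi)=\|\mathcal A_a\hat\varphi-g\|_\rho^2,\qquad\mathcal A_a\psi=\big(P\psi(\cdot,0),\ \mathcal B\psi,\ \beta^{-1/2}\mathcal L_a\psi\big),\qquad g=(q_0,h,0).$$

**The scheme.** Start from any $\hat q_0\in\mathcal K$, for example $0$. For $k=1,2,\dots$, set $a=\hat q_{k-1}$ and perform the following steps.

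1. If desired, update the hidden weights of the $Q_j$ by any rule, such as Adam. Let $V_k\supset V^0$ be the span of all the neurons in (1).
2. Take an orthonormal basis $u_1,\dots,u_d$ of $W=\mathcal A_aV_k\subset L^2(\rho)$, and put $\kappa=d^{-1}\sum_i|u_i|^2$. Draw $N$ new independent points $z_j$ from the probability measure $\kappa\,d\rho$, and observe $Y_j=g(z_j)+\zeta_j$. Given the points and the past, the noises $\zeta_j$ are independent and centered, with variance at most $\sigma^2$.
3. Set $\hat q_k=P\hat\varphi_k$, where $\hat\varphi_k$ solves the convex problem

$$\min\Big\{\frac1N\sum_{j=1}^N\frac{|\mathcal A_a\psi(z_j)-Y_j|^2}{\kappa(z_j)}:\ \psi\in V_k,\ P\psi\in\mathcal K\Big\}.\tag{5}$$

The feasible set is the sum of a compact set and a subspace. Its linear images are therefore closed, and the minimum is attained.

We measure errors in the norm

$$\|f\|_*=\max\Big\{\sup_{0\le t\le T}e^{-\lambda t}\|f(\cdot,t)\|_{L^2(D)},\ \Big(\beta\int_\Omega e^{-2\lambda t}|f|^2\Big)^{1/2}\Big\}.$$

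Since $\beta\le\lambda$, every $a\in\mathcal K$ satisfies $\|a-q\|_*\le4ML$. The approximation error of a space $V$ is

$$\delta(V)=\inf_{\psi\in V,\ P\psi\in\mathcal K}\ \sup_{a\in\mathcal K}\|\mathcal A_a(\psi-\varphi)\|_\rho .$$

**Theorem 1.** *Assume (2) and (3).*

*(i) If $\delta(V_k)\le\delta$ for all $k$, then*

$$\big(\mathbb E\|\hat q_k-q\|_*^2\big)^{1/2}\le\frac{4ML}{2^k}+5\delta+3\eta+4\sigma\sqrt{\frac{n\rho(Z)}N}+8ML\sqrt n\,e^{-N/(16n)}.\tag{6}$$

*(ii) If $\varphi$ is real analytic near $\Omega$, then, averaging also over the $\omega_j$,*

$$\Big(\mathbb E\sup_t\|\hat q_k-q\|_{L^2(D)}^2\Big)^{1/2}\le C\Big(2^{-k}+e^{-cm^{1/5}}+\eta+\sigma\sqrt{n/N}+\sqrt n\,e^{-N/(16n)}\Big).\tag{7}$$

Suppose that $n\le2m$ and $\eta=0$. If $\sigma=0$, then (7) gives the error $\varepsilon$ with

$$k=O(\log\varepsilon^{-1}),\qquad m=O(\log^5\varepsilon^{-1}),\qquad N=O(\log^6\varepsilon^{-1}).$$

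If $\sigma>0$ is fixed and $N_{\rm tot}=kN$ samples are available, suitable $k\asymp\log N_{\rm tot}$ and $m\asymp\log^5N_{\rm tot}$ give the error $O(N_{\rm tot}^{-1/2}\log^3N_{\rm tot})$.

The proof uses three lemmas, on stability, sampling and approximation.

**Lemma 1.** *For $a\in\mathcal K$ and smooth $\psi$,*

$$\|P\psi\|_*\le\|\mathcal A_a\psi\|_\rho,\qquad\|\mathcal A_a\varphi-g\|_\rho\le\eta+\tfrac13\|a-q\|_* .$$

*Proof.* Let $E(t)=\int_D|P\psi|^2$. Inserting $2|P\psi||\mathcal L_a\psi|\le\beta|P\psi|^2+\beta^{-1}|\mathcal L_a\psi|^2$ into (2) gives

$$(e^{-2\lambda t}E)'+\beta e^{-2\lambda t}E\le e^{-2\lambda t}\Big(\frac1\beta\int_D|\mathcal L_a\psi|^2+\int_{\partial D}|\mathcal B\psi|^2\Big).$$

Integration from $0$ to $t$ proves the first inequality. The initial and boundary parts of $\mathcal A_a\varphi-g$ together have norm $\eta$. By (3), the interior part has norm at most $(K/\beta)\|a-q\|_*$. ∎

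**Lemma 2.** *Let $\rho$ be a finite measure on $Z$, let $W\subset L^2(\rho)$ have dimension $d\le n$, and let $U\subset W$ be convex. Sample as in step 2, and let $\hat u$ minimize $\sum_j|u(z_j)-Y_j|^2/\kappa(z_j)$ over $U$. There is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le ne^{-N/(8n)}$ such that, for every $u\in U$,*

$$\big(\mathbb E\,\mathbf 1_{\mathcal G}\|\hat u-u\|_\rho^2\big)^{1/2}\le\sqrt2\,\|u-g\|_\rho+2\sigma\sqrt{n\rho(Z)/N}.$$

*Proof.* Write $\langle f_1,f_2\rangle_N=N^{-1}\sum_jf_1(z_j)\overline{f_2(z_j)}/\kappa(z_j)$. The Gram matrix $(\langle u_i,u_l\rangle_N)$ has mean $I$. It is a sum of independent positive semidefinite matrices of norm $d/N$. By the matrix Chernoff inequality [21, Theorem 1.1], the least eigenvalue of such a sum is below $1/2$ with probability at most $de^{-N/(8d)}$. Let $\mathcal G$ be the complementary event. On $\mathcal G$ we have $\|f\|_\rho\le\sqrt2\|f\|_N$ for all $f\in W$.

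Put $f=\hat u-u$ and $\Xi=(\langle\zeta,u_i\rangle_N)_{i\le d}$. Optimality over a convex set gives $\operatorname{Re}\langle\hat u-Y,f\rangle_N\le0$. Hence

$$\|f\|_N^2\le\operatorname{Re}\langle Y-u,f\rangle_N\le\|g-u\|_N\|f\|_N+|\Xi|\,\|f\|_\rho .$$

On $\mathcal G$ this yields $\|f\|_\rho\le\sqrt2\|g-u\|_N+2|\Xi|$. Finally,

$$\mathbb E\|g-u\|_N^2\le\|g-u\|_\rho^2,\qquad\mathbb E|\Xi|^2\le\frac{\sigma^2}N\,\mathbb E\frac d{\kappa(z_1)}\le\frac{\sigma^2d\,\rho(Z)}N.\qquad∎$$

**Lemma 3.** *Let $\varphi$ be real analytic near $\Omega$, and let $s\in\mathbb N$. With probability at least $1-Ce^{-cm^{1/5}}$, the distance from $\varphi$ to $V^0$ in $C^s(\Omega)$ is at most $Ce^{-cm^{1/5}}$.*

*Proof.* We may assume that $\varphi$ is real-valued. We use two classical facts.

(a) There are absolute constants $\gamma\in\mathbb N$ and $\Gamma\ge1$ with the following property [22, Lemma 1]. Cut a cube $Q\subset\mathbb R^4$ into $(\gamma(J+1))^4$ equal subcubes, and let $X\subset Q$ meet each of them. Then $\sup_Q|\Pi|\le\Gamma^{J+1}\sup_X|\Pi|$ for all polynomials $\Pi$ of degree at most $J$.

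(b) A polynomial of degree at most $J$ that is bounded by $1$ on $[-1,1]$ has coefficients bounded by $3^J$. This follows from Bernstein's bound $(1+\sqrt2)^J$ on the unit circle and Cauchy's estimate.

Choose $r_0\in(0,1]$ so that $|\omega\cdot\tilde z|\le1$ for $|\omega|_\infty\le r_0$ and $z\in\Omega$. Put $r=r_0/(9\Gamma)$, $Q=[-r,r]^4$ and $J=\lfloor m^{1/5}\rfloor$. The probability that some subcube contains no $\omega_j$ is at most

$$(\gamma(J+1))^4\exp\big(-mr^4(\gamma(J+1))^{-4}\big)\le Ce^{-cJ}.$$

Assume that every subcube contains one.

By the Hahn–Banach theorem, it suffices to bound $|\Lambda\varphi|$ for each functional $\Lambda$ of norm one on $C^s(\Omega)$ that vanishes on $V^0$. Expand

$$f(\omega):=\Lambda[\tanh(\omega\cdot\tilde z)]=\sum_{\ell\text{ odd}}f_\ell(\omega),\qquad f_\ell(\omega)=b_\ell\,\Lambda[(\omega\cdot\tilde z)^\ell].$$

The Taylor coefficients of $\tanh$ satisfy $|b_\ell|=2(2/\pi)^{\ell+1}\sum_{j\ge0}(2j+1)^{-\ell-1}$, so that $2^{-\ell}\le|b_\ell|\le C(2/\pi)^\ell$. For $|\omega|_\infty\le r_0$ we have $\|(\omega\cdot\tilde z)^\ell\|_{C^s}\le C\ell^s$, and so $|f_\ell(\omega)|\le C$. By homogeneity, $|f_\ell|\le C(9\Gamma)^{-\ell}$ on $Q$.

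Since $f(\omega_j)=0$, the polynomial $\Pi=\sum_{\ell\le J}f_\ell$ is bounded by $C(9\Gamma)^{-J-1}$ at each $\omega_j\in Q$. By (a), $|\Pi|\le C9^{-J}$ on $Q$. Applying (b) to $\theta\mapsto\Pi(\theta\omega)$ gives $|f_\ell|\le C3^{-J}$ on $Q$ for $\ell\le J$. Applying (b) in each of the four variables bounds the coefficients of $f_\ell$ by $C(81/r)^\ell3^{-J}$. The coefficient of $\omega^\alpha$ is $b_\ell(\ell!/\alpha!)\Lambda[\tilde z^\alpha]$. Hence, for odd $\ell\le J$,

$$|\Lambda[\tilde z^\alpha]|\le C(162/r)^\ell\,3^{-J}\qquad(|\alpha|=\ell).$$

These $\tilde z^\alpha$ are all the monomials in $z$ of degree at most $\ell$.

The Chebyshev coefficients of $\varphi$ on $\Omega$ decay geometrically. Truncation at total degree $\ell$ therefore gives a polynomial within $Ce^{-c\ell}$ of $\varphi$ in $C^s$, whose monomial coefficients have absolute sum at most $C^\ell$. Thus $|\Lambda\varphi|\le Ce^{-c\ell}+C_1^\ell3^{-J}$ for some $C_1\ge2$. Taking the largest odd $\ell$ with $C_1^\ell\le2^J$ gives $|\Lambda\varphi|\le Ce^{-cJ}$. Small $J$ are absorbed in $C$. ∎

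*Proof of Theorem 1.* Condition on everything that precedes the sampling in the $k$-th iteration, so that $a=\hat q_{k-1}$ and $V_k$ are fixed. For every feasible $\psi$, Lemma 1 gives

$$\|\hat q_k-q\|_*\le\|\mathcal A_a(\hat\varphi_k-\psi)\|_\rho+\|\mathcal A_a(\psi-\varphi)\|_\rho,$$

$$\|\mathcal A_a\psi-g\|_\rho\le\|\mathcal A_a(\psi-\varphi)\|_\rho+\eta+\tfrac13\|\hat q_{k-1}-q\|_* .$$

On $\mathcal G$ apply Lemma 2 with $u=\mathcal A_a\psi$. On $\mathcal G^c$ use the bound $4ML$. After taking the infimum over $\psi$, the conditional root mean square of $\|\hat q_k-q\|_*$ is at most $\frac{\sqrt2}3\|\hat q_{k-1}-q\|_*+S$, where

$$S=(1+\sqrt2)\delta+\sqrt2\,\eta+2\sigma\sqrt{n\rho(Z)/N}+4ML\sqrt n\,e^{-N/(16n)}.$$

By Minkowski's inequality, the left side $e_k$ of (6) satisfies $e_k\le e_{k-1}/2+S$. Therefore $e_k\le2^{-k}\cdot4ML+2S$, which proves (i).

For (ii), apply Lemma 3 with $s=4$. For large $m$ the approximant $\psi\in V^0$ has $P\psi\in\mathcal K$, by the margin in the choice of $M$. Hence $\delta(V_k)\le\delta(V^0)\le Ce^{-cm^{1/5}}$, and (i) applies conditionally on the $\omega_j$. On the exceptional event of Lemma 3, and for small $m$, use the bound $4ML$. ∎

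*Remark.* The constraint in (5) may be replaced by $\|P\psi\|_{H^3(\Omega)}\le R$ with $R>\|q\|_{H^3(\Omega)}$. By the Sobolev embedding, this implies $P\psi\in\mathcal K$ for a suitable $M$, and the proof is unchanged. Each step is then a linear least-squares problem with one quadratic constraint.

### 2.2 Rational solitons of the (2+1)-D KP-I equation

Consider

$$(q_t+6qq_x+q_{xxx})_x-3q_{yy}=0.\tag{8}$$

By a *rational soliton* we mean a nonconstant real rational solution whose denominator has no zero in $\mathbb R^3$, and which tends to a constant $q_\infty$ as $x^2+y^2\to\infty$ for each $t$. This includes multi-lumps and higher-order lumps. The lump studied in Ref. [3] is

$$q=2+2(\log\tau)_{xx},\qquad\tau=1+4(x-24t)^2+16y^2.\tag{9}$$

It satisfies $0\le q\le18$ and $\sup|q_x|=24+16\sqrt2<47$.

In Ref. [3] the lump was trained with the initial loss and the residual of (8) only. That loss does not control the error.

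**Proposition 1.** *There are $\tanh$ networks whose initial misfit to (9) and residual in (8) are uniformly arbitrarily small, while their error in $L^2(\Omega)$ is arbitrarily large.*

*Proof.* We use a known symmetry of (8) [23]. For real $A$, put

$$q_A(x,y,t)=q(x+At^2,y,t)-At/3.$$

In $\partial_tq_A+6q_A\partial_xq_A$ the extra terms $\pm2Atq_x$ cancel, and the remaining constant $-A/3$ is removed by $\partial_x$. So $q_A$ solves (8) with the same initial data as $q$, while $|q_A-q|\ge|A|t/3-18$. Now approximate $q_A$ in $C^4(\Omega)$ by Lemma 3. ∎

We let the network represent a potential $\varphi$ with $q=\varphi_x$, and we set

$$\mathcal L_a\psi=\psi_{xt}+6a\psi_{xx}+\psi_{xxxx}-3\psi_{yy}.$$

Every rational soliton has an analytic potential with $\mathcal L_q\varphi=0$. Indeed, for $\varphi_0=\int_0^xq\,dx'$, the function $\mathcal L_q\varphi_0$ is independent of $x$ by (8). It suffices to add to $\varphi_0$ an analytic $H(y,t)$ with $3H_{yy}=\mathcal L_q\varphi_0$.

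With $\mu=3M+\frac12$, define

$$\mathcal B\psi=\begin{cases}(\psi_{xxx}-\mu\psi_x,\ \psi_{xx}),&x=L,\\(\psi_{xxx}+\mu\psi_x,\ \sqrt3\,\psi_y),&x=-L,\\\sqrt{3/2}\,(\psi_x\pm\psi_y),&y=\pm L.\end{cases}\tag{10}$$

**Theorem 2.** *Conditions (2) and (3) hold with $\nu=3M$ and $K=6M$. Hence (6) and (7) hold for every rational soliton of (8).*

*Proof.* We have $\mathcal L_a\varphi=6(a-q)q_x$, which gives (3). Put $e=\psi_x$ and $f=\psi_y$. Since $f_x=e_y$,

$$2e\,\mathcal L_a\psi=(e^2)_t+\big(2ee_{xx}-e_x^2+6ae^2+3f^2\big)_x-6(ef)_y-6a_xe^2.\tag{11}$$

Integrate over $D$ and use $6a_x\le2\nu$. It remains to bound the boundary contributions to $\frac d{dt}\int_De^2$. Write $\mathcal B\psi=(B_1,B_2)$ on $x=\pm L$, and note that $2\mu\pm6a\ge1$. The contributions are

$$\begin{aligned}x=L:&\quad-2eB_1-(2\mu+6a)e^2+B_2^2-3f^2\le B_1^2+B_2^2,\\x=-L:&\quad2eB_1-(2\mu-6a)e^2-e_x^2+B_2^2\le B_1^2+B_2^2,\\y=\pm L:&\quad\pm6ef\le\tfrac32(e\pm f)^2.\end{aligned}$$

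This proves (2). ∎

The transport term must stay inside $\mathcal L_a$. Treating $6qq_x$ as a source would lose a derivative at each step, and the usual Picard iteration is known to fail for KP-I [24]. In (3) the derivative falls on the exact solution only.

The same loss also certifies a network trained in any other way. Unlike the estimate of Ref. [7], the following bound is linear in the loss and involves no derivative of the network.

**Proposition 2.** *Let the data be exact. In (4), take any $\beta>0$ and $\lambda=\beta+3\sup_\Omega|q_x|$. Every smooth $\hat\varphi$ with $|\hat q|\le M$ on the faces $x=\pm L$ satisfies*

$$\int_D|\hat q-q|^2(\cdot,t)\le e^{2\lambda t}\,\mathrm{TL}_{\hat q}(\hat\varphi),\qquad0\le t\le T.$$

*Proof.* Put $\psi=\hat\varphi-\varphi$ and $e=\psi_x$. Then $\mathcal L_{\hat q}\hat\varphi=\mathcal L_q\psi+6ee_x+6eq_x$. Thus $2e\,\mathcal L_{\hat q}\hat\varphi$ equals the right side of (11), with $a=(q+2\hat q)/3$ in the flux and with the last term replaced by $6q_xe^2$. Since $|a|\le M$ on $x=\pm L$, the boundary estimates are unchanged. Conclude as in Lemma 1, with $\nu=3\sup_\Omega|q_x|$. ∎

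On a large box, the lump can be learned without any boundary measurement.

**Corollary 1.** *For the lump (9), take $M=48$, exact initial data, and the background boundary data $h=\mathcal B(2x)$. If $L\ge48T+1$, then (6) holds with $\eta\le CL^{-3/2}$, where $C$ and $\lambda$ do not depend on $L$.*

*Proof.* Take $\varphi=2x+2\tau_x/\tau$. The function $\mathcal L_q\varphi$ is independent of $x$ and tends to $0$ as $x\to\infty$, so it vanishes. The derivatives of $\varphi-2x$ that occur in (10) are $O(L^{-2})$ on $\Sigma$, and $\Sigma$ has area $8LT$. ∎

Any tolerance can therefore be met from the initial data alone, by choosing first $L$ and then $m$, $N$ and $k$.

### 2.3 Rational solitons of the (2+1)-D spin-NLS equation

Consider

$$iq_t+\alpha_1q_{xx}+\alpha_2q_{yy}+\alpha_3q_{xy}-\alpha_4|q|^2q=0,\tag{12}$$

with real $\alpha_j$ and $\alpha_4\ne0$. Here a *rational soliton* is a solution

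$$q=e^{-i\alpha_4t}\mathcal R(\xi,t),\qquad\xi=x+k_0y,\tag{13}$$

where $\mathcal R$ is rational with a denominator free of real zeros, $\mathcal R_\xi\not\equiv0$, and $\mathcal R$ tends to a nonzero constant as $\xi\to\infty$. This includes the W-shaped solitons of all orders.

Let $\mathbf n$ be the outer normal to $D$, and set

$$\mathsf A=\begin{pmatrix}\alpha_1&\alpha_3/2\\\alpha_3/2&\alpha_2\end{pmatrix},\qquad\mathcal L_a\psi=i\psi_t+\nabla\cdot(\mathsf A\nabla\psi)-\alpha_4|a|^2\psi,\qquad\mathcal B\psi=\mathbf n\cdot\mathsf A\nabla\psi-i\psi .$$

**Theorem 3.** *Conditions (2) and (3) hold with $\nu=0$ and $K=2|\alpha_4|M^2$, whatever the signs of the $\alpha_j$. Hence (6) and (7) hold for every analytic solution of (12), and in particular for every rational soliton.*

*Proof.* We have $\mathcal L_aq=-\alpha_4(|a|^2-|q|^2)q$, which gives (3). Put $b=\mathbf n\cdot\mathsf A\nabla\psi$. Since $\mathsf A$ is real and symmetric,

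$$\frac d{dt}\int_D|\psi|^2=2\int_D\operatorname{Im}(\bar\psi\,\mathcal L_a\psi)-2\int_{\partial D}\operatorname{Im}(\bar\psi b).$$

Now (2) follows from $|b-i\psi|^2=|b|^2+|\psi|^2-2\operatorname{Im}(\bar\psi b)$. ∎

Negative times are covered by the symmetries $(x,t)\mapsto(-x,-t)$ of (8) and $(q,t)\mapsto(\bar q,-t)$ of (12).

## 3. Inverse problems for (2+1)-dimensional nonlinear wave equations

Let $q$ be analytic near $\Omega$ and satisfy

$$F(\mathbf p,q)=F_0(q)+\sum_ip_iF_i(q)=0,$$

where each $F_i$ is a polynomial in $q$, $\bar q$ and their derivatives of order at most four. We observe $Y_j=q(z_j)+\zeta_j$, with noise as in Sec. 2.1. We assume a known bound $R\ge\max(|\mathbf p|,\,1+\|q\|_{H^{40}(\Omega)})$.

Identify $\mathbb C$ with $\mathbb R^2$, and let $\langle f_1,f_2\rangle$ be the mean of $f_1\cdot f_2$ over $\Omega$. Fix a nonzero smooth function $\chi\ge0$ supported in the interior of $\Omega$. The scheme minimizes the solution loss, then minimizes the equation loss, and finally removes the first-order bias (cf. Ref. [20]).

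1. Take $m=\lceil N^{1/3}\rceil$. From $N$ samples, compute the network $v$ of Lemma 2 with $Z=\Omega$, Lebesgue measure, $g=q$, $W=V^0$ and $U=\{u\in V^0:\|u\|_{H^{40}}\le R\}$.
2. Let $\tilde{\mathbf p}$ minimize $\langle\chi F(\cdot,v),F(\cdot,v)\rangle$. This is a linear least-squares problem with normal matrix $G_{il}=\langle\chi F_i(v),F_l(v)\rangle$.
3. Let $F'$ be the linearization of $F$ in its second argument, and let $*$ denote the formal adjoint. Put $h_i=F'(\tilde{\mathbf p},v)^*[\chi F_i(v)]$. With $N$ new independent uniform points, set

$$\hat{\mathbf p}=\tilde{\mathbf p}-G^{-1}\Big(\frac1N\sum_{j=1}^Nh_i(z_j)\cdot\big(Y_j-v(z_j)\big)\Big)_i.\tag{14}$$

Project the result onto the ball of radius $R$. If $G$ is singular, set $\hat{\mathbf p}=0$.

**Theorem 4.** *If the functions $F_i(q)$, $i\ge1$, are linearly independent over $\mathbb R$, then for $0\le\sigma\le1$*

$$\mathbb E|\hat{\mathbf p}-\mathbf p|\le C\big(\sigma N^{-1/2}+e^{-cN^{1/15}}\big).\tag{15}$$

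*Proof.* Put $f=q-v$ and $\Delta=\|f\|_{C^8(\Omega)}$. We always have $\|f\|_{H^{40}}\le2R$. Lemma 2 and Lemma 3 with $s=40$ give

$$\mathbb E\|f\|_{L^2}^2\le C\big(\sigma^2N^{-2/3}+e^{-cN^{1/15}}\big).\tag{16}$$

By the Sobolev embedding and interpolation, $\Delta\le C\|f\|_{H^{10}}\le C\|f\|_{L^2}^{3/4}$. Jensen's inequality then gives

$$\mathbb E\Delta^2\le C\big(\sigma^{3/2}N^{-1/2}+e^{-cN^{1/15}}\big).\tag{17}$$

By analyticity, the $F_i(q)$ remain independent on $\{\chi>0\}$. So there is $\Delta_0\in(0,1]$ such that $\|G^{-1}\|\le C$ whenever $\Delta\le\Delta_0$. In that case the normal equations give

$$G(\tilde{\mathbf p}-\mathbf p)=-\big(\langle\chi F_i(v),F(\mathbf p,v)\rangle\big)_i=O(\Delta).$$

Taylor's formula and this bound give, uniformly on $\Omega$,

$$0=F(\mathbf p,q)=F(\mathbf p,v)+F'(\tilde{\mathbf p},v)f+O(\Delta^2).$$

Insert this into the normal equations and integrate by parts. The cutoff $\chi$ removes all boundary terms, so

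$$G(\tilde{\mathbf p}-\mathbf p)=(\langle h_i,f\rangle)_i+O(\Delta^2).$$

The $h_i$ contain at most eight derivatives of $v$, and are therefore bounded. Given $v$, the average in (14) has mean $\langle h_i,f\rangle$ and variance at most $C(\sigma^2+\|f\|_{L^2}^2)/N$. The projection does not increase the error. Hence

$$\mathbb E\big[\,|\hat{\mathbf p}-\mathbf p|\ \big|\ v\,\big]\le C\big((\sigma+\|f\|_{L^2})N^{-1/2}+\Delta^2\big).$$

This also holds when $\Delta>\Delta_0$, because the error is at most $2R$. Take expectations and use (16) and (17). ∎

Independence is necessary, since a linear relation gives a line of parameters that fit the same data. It is not automatic, because one soliton may solve several equations [25]. We now decide it for both models.

### 3.1 Parameter discovery for the (2+1)-D KP-I equation

We take the extended equation of Ref. [3] and also treat the transverse coefficient as unknown:

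$$(q_t+p_1qq_x+p_2q_{xxx}+p_3qq_{xxx})_x-p_4q_{yy}=0.\tag{18}$$

Equation (8) corresponds to $\mathbf p=(6,1,0,3)$.

**Theorem 5.** *A rational soliton of (8) determines all four coefficients of (18) if and only if $q_t\not\equiv0$. In that case (15) holds.*

*Proof.* If $q_t\equiv0$, then every multiple of $\mathbf p$ fits the data. Suppose that $q_t\not\equiv0$ and that

$$A_1(qq_x)_x+A_2q_{xxxx}+A_3(qq_{xxx})_x+A_4q_{yy}=0\tag{19}$$

on $\Omega$, and hence as an identity of rational functions. We must show that all $A_i$ vanish.

We first derive the classical pole expansion [26]. For $(y,t)$ in a suitable small open set, the poles of $q$ in the complex variable $x$ are distinct analytic functions $s_j(y,t)$ of constant orders. There is at least one pole, since otherwise $q\equiv q_\infty$.

At a pole of order $\ell$, the terms $(3q^2)_{xx}$ and $q_{xxxx}$ of (8) have orders $2\ell+2$ and $\ell+4$. The other terms have order at most $\ell+2$. Hence $\ell=2$. Write $q=c_2X^{-2}+c_1X^{-1}+\cdots$ with $X=x-s_j$. The coefficients of $X^{-6}$ and $X^{-5}$ in (8) give

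$$60c_2^2+120c_2=0,\qquad72c_2c_1+24c_1=0.$$

So $c_2=-2$ and $c_1=0$, and

$$q=q_\infty-2\sum_j\big(x-s_j(y,t)\big)^{-2}.\tag{20}$$

The coefficient of $X^{-8}$ in (19) is $672A_3$, so $A_3=0$. The coefficient of $X^{-6}$ is then $40A_1-240A_2$, so $A_1=6A_2$. By (8), relation (19) becomes

$$A_2\,q_{xt}=(3A_2+A_4)\,q_{yy}.\tag{21}$$

At $s=s_j$, the principal part of $q_{xt}$ is $12s_tX^{-4}$, and that of $q_{yy}$ is $-12s_y^2X^{-4}-4s_{yy}X^{-3}$.

Suppose that $3A_2+A_4\ne0$. Then $\partial_y^2s_j=0$ for all $j$. At a fixed $t$ we thus have $s_j=a_jy+b_j$, and (20) extends to all $(x,y)$. If some $a_j$ were not real, the line $x=a_jy+b_j$ would contain a real point, and the denominator of $q$ would vanish there. So all $a_j$ are real. Along the real line $x=a_1y+x_0$, as $y\to\infty$,

$$q-q_\infty\to-2\sum_{j:\,a_j=a_1}(x_0-b_j)^{-2}.$$

This limit is nonzero for large $x_0$, which contradicts the decay of $q-q_\infty$.

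Hence $3A_2+A_4=0$, and (21) gives $A_2q_{xt}=0$. If $A_2\ne0$, then $\partial_ts_j=0$ for all $j$, and (20) gives $q_t\equiv0$, a contradiction. So $A_2=0$, and then $A_1=A_4=0$. ∎

### 3.2 Parameter discovery for the (2+1)-D spin-NLS equation

For a solution of the form (13), the dispersive terms of (12) add up to $(\alpha_1+\alpha_2k_0^2+\alpha_3k_0)q_{xx}$. No method can therefore separate $\alpha_1$, $\alpha_2$ and $\alpha_3$ using one such soliton. In Ref. [3] they were fixed in advance. We learn their combination together with the two nonlinear coefficients considered there:

$$iq_t+p_1q_{xx}-p_2|q|^2q+p_3qq_x=0,\qquad\mathbf p=(\alpha_1+\alpha_2k_0^2+\alpha_3k_0,\ \alpha_4,\ 0).\tag{22}$$

**Theorem 6.** *Every rational soliton (13) determines all three coefficients of (22), and (15) holds.*

*Proof.* A linear relation among the three terms has the form

$$A_1\mathcal R_{\xi\xi}+A_2|\mathcal R|^2\mathcal R+A_3e^{-i\alpha_4t}\mathcal R\mathcal R_\xi=0.$$

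By analyticity it holds for all real $(\xi,t)$. The exponential is not rational and $\mathcal R\mathcal R_\xi\not\equiv0$, so $A_3=0$. Letting $\xi\to\infty$ gives $A_2=0$. Since $\mathcal R$ depends on $\xi$ and has a finite limit, $\mathcal R_{\xi\xi}\not\equiv0$. So $A_1=0$. ∎

**Proposition 3.** *Let $q$ be as in Theorem 5 or 6, with identifiable coefficients, and let the noise be Gaussian (isotropic in the complex case) with $0<\sigma\le1$. Every estimator that uses $2N$ samples has expected error at least $c\sigma N^{-1/2}$ for one of the data sets $(1+\theta)q$, $0\le\theta\le1$.*

*Proof.* The function $(1+\theta)q$ solves (18) with $p_1$ divided by $1+\theta$, or (22) with $p_2$ divided by $(1+\theta)^2$. Its parameters thus differ from those of $q$ by at least $c\theta$. For any choice of sampling points, even an adaptive one, the Kullback–Leibler divergence between the two sets of observations is at most $CN\theta^2/\sigma^2$.

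Take $\theta=c_0\sigma N^{-1/2}$ with $c_0$ small. By Pinsker's inequality, the two laws are within $1/2$ in total variation. By Le Cam's two-point argument, the two expected errors then add up to at least half the distance between the parameters. ∎

For a common bound $R$, the constants in (15) are uniform over this family. The rate $\sigma N^{-1/2}$ is therefore optimal.

## 4. Conclusions and discussions

Ref. [3] reached a fixed accuracy in experiments on three solitons. We have proved that rational solitons of every order of the KP-I and spin-NLS equations can be learned to any accuracy. With exact data, the numbers of neurons, samples and convex training steps are polylogarithmic in the inverse tolerance. For KP-I this requires a change of loss, and the boundary operator (10) provides one. We have also characterized the rational solitons that determine the coefficients, and recovered these at the optimal noise rate.

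The results have the following limits.

- No computation is reported. The orthonormalization and the convex steps are assumed exact, and random $\tanh$ features can be badly conditioned.
- The exponents and constants are not optimized. The factor $e^{\lambda T}$ contained in the constant of (7) is very large for the examples of Ref. [3], so (7) does not predict a smaller error at the network sizes used there. Proposition 2 is much sharper: for the lump with $T=0.05$ and $\beta=10$, its factor $e^{\lambda T}$ is below $1810$.
- The rate in (7) comes from the fixed random layer. Training the deep part may reduce $\delta(V_k)$ in (6), but we prove nothing about Adam or L-BFGS themselves.
- The coupled NLS–cmKdV inverse problem of Ref. [3], in which only a modulus is observed, is not treated.

Theorem 1 uses only (2) and (3), so it applies to other nonlinear wave equations for which these two inequalities can be verified.
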